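\documentclass[reqno,10pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,mathtools,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\NC}{\mathrm{NC}}
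\newcommand{\lab}{\mathrm{lab}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title{Asphericity of Lyashko--Looijenga strata for extended affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the Dubrovin--Zhang Frobenius manifold of an extended affine Weyl group of any Dynkin type, or the orbit space of a finite Coxeter group. We prove that the locus in $M$ where finitely many given numbers occur with prescribed multiplicities among the canonical coordinates has aspherical components. In particular, the complement of finitely many translates of the discriminant along the unit field is a $K(\pi,1)$. The case of one translate consists of the theorems of Deligne and of Paolini--Salvetti. The case of two translates shows that the smooth Seiberg--Witten moduli spaces of pure ADE Yang--Mills theory in four and five dimensions are aspherical. As further applications we present the fundamental groups, and we prove asphericity of the mirror moduli spaces of an infinite family of toric Calabi--Yau threefolds.
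\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The orbit space of a finite Coxeter group is a semi-simple Frobenius manifold \cite{Dub}, and so is that of an extended affine Weyl group \cite{DZ}. In both cases the discriminant is the locus where a canonical coordinate vanishes, and its complement is aspherical. This is a theorem of Deligne \cite{Del} for finite groups, and of Paolini and Salvetti \cite{PS} for affine ones.

Brini and van Gemst \cite{BvG} showed that in every Dynkin type the Dubrovin--Zhang manifold is a stratum of a Hurwitz space. Its canonical coordinates are the critical values of a superpotential $\lambda$ on a degenerate relativistic Toda spectral curve. The curves that govern gauge theory and local mirror symmetry are the undegenerate ones, which are recovered by substituting $\lambda=z+z^{-1}$ \cite{Nek,Bri,BO}. Their singular locus is the union of \emph{two} copies of the Frobenius discriminant, where a critical value equals $2$ or $-2$. The same splitting occurs for the Seiberg--Witten curves attached to finite Weyl groups \cite{KLTY,MW}. The fundamental group of the complement acts on the periods by electric-magnetic dualities, and one would like to know this group and whether it determines the homotopy type.

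This paper answers both questions, for all Dynkin types and any number of copies of the discriminant.

\subsection{Main results}

\subsubsection{Asphericity of Lyashko--Looijenga strata}

Let $M$ be one of the following $n$-dimensional manifolds (see Section~\ref{sec:families}):
\begin{enumerate}[(I)]
\item the orbit space $\bbC^n$ of an irreducible finite Coxeter group $W$;
\item the base $\bbC^\star\times\bbC^{n-1}$ of the Landau--Ginzburg family of \cite{BvG} for an irreducible root system $\RR$ of rank $n-1$, with affine Weyl group $W$.
\end{enumerate}
The Lyashko--Looijenga map $\LL:M\to\mathrm{Sym}^n\bbC$ sends a point to its multiset of canonical coordinates. For a finite set $S\subset\bbC$ and a function $\nu:S\to\bbZ_{\geq0}$, put
\[
M(S,\nu)\coloneqq\{t\in M \mid \text{each } s\in S \text{ has multiplicity exactly } \nu(s) \text{ in } \LL(t)\},\qquad M(S)\coloneqq M(S,0).
\]
No condition is imposed on the remaining canonical coordinates, which are free to collide.

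\begin{thm}\label{thm:main}
For all $M$, $S$ and $\nu$, every connected component of $M(S,\nu)$ is aspherical.
\end{thm}

For $|S|=1$ and $\nu=0$ we recover the theorems of Deligne and of Paolini--Salvetti. A proof of the $K(\pi,1)$ conjecture for all Artin groups has recently appeared \cite{OAI}. It concerns a single discriminant, and we make no use of it. For $|S|\geq2$ the closest work known to us treats the finite type $A$, where $M$ is a space of polynomials. Calegari \cite{Cal} considered these loci and proved asphericity for cubics, and their combinatorics is studied in \cite{DM,PV}. Our main concern is case (II), where $\LL$ is not proper and the relevant poset is in general not a lattice.

The position of the copies of the discriminant matters. If in type $A_2$ the second copy is moved by a general affine transformation, the fundamental group becomes a product of two braid groups \cite{OS}. This contains $\bbZ^4$, so the complement, an affine surface, is not aspherical. Asphericity also fails for some related moduli spaces of differentials and of stability conditions \cite{CHQY}.

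Theorem~\ref{thm:main} is proved in three steps. First, we use the mirror curves to identify the universal cover of $M$ with a space of planar configurations labelled by factorisations of a Coxeter element (Theorem~\ref{thm:triv}). In case (I) this identification is due to Bessis \cite{Bes2}. Cutting the plane along rays then gives a simplicial model of $M(S,\nu)$. Second, when the noncrossing partitions form a lattice, we attach to this model a monoid with one colour for each point of $S$. For $|S|\geq2$ it is not a Garside monoid, but it satisfies a flag condition like that of Artin monoids of type FC \cite{CD}. Dehornoy's normal form \cite{Deh} then allows us to contract the universal cover. Third, we reach the remaining affine types through the lattice completion of McCammond and Sulway \cite{MS}, adapting a Mayer--Vietoris argument of \cite{PS}.

\subsubsection{Application I: Seiberg--Witten moduli spaces}

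Taking $S=\{\pm2\}$ gives the following.

\begin{thm}[=Corollary~\ref{cor:SW}]
For every simply-laced simple gauge group, the complement of the discriminant in the Coulomb branch of four-dimensional pure $\mathcal N=2$ Yang--Mills theory is a $K(\pi,1)$. The same holds for the five-dimensional theory on a circle, with the coupling counted among the moduli.
\end{thm}

\subsubsection{Application II: fundamental groups}

Let $c\in W$ be the Coxeter element determined by $M$, and let $\leq$ denote the absolute order.

\begin{thm}[=Corollary~\ref{cor:pi1}]
Let $m=|S|$, and let $G$ be the group generated by $m$ copies of the dual Artin group of $(W,c)$, with the following further relations. If $i<j$ and $r\neq r'$ are reflections with $rr'\leq c$, then $r$ in the $i^{\rm th}$ copy commutes with $r'$ in the $j^{\rm th}$ copy. Then $\pi_1M(S)$ is $G$ in case {\rm(I)} and $G\rtimes\bbZ$ in case {\rm(II)}.
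\end{thm}

\subsubsection{Application III: toric discriminants}

In affine type $A$ we obtain asphericity of the complement of the principal $A$-determinant for a two-parameter family of lattice polygons, with mirror curves of arbitrary genus (Corollary~\ref{cor:toric}).

\subsection{Organisation of the paper}

Section~\ref{sec:background} describes the manifolds $M$ and states the results on noncrossing partitions that we use. Section~\ref{sec:config} constructs the configuration model and the simplicial model. Theorem~\ref{thm:main} is proved in Section~\ref{sec:asph}, and the applications in Section~\ref{sec:appl}.

\section{Frobenius manifolds and noncrossing partitions}\label{sec:background}

\subsection{The two families}\label{sec:families}

In both cases a real reflection group $W$ with $n$ simple reflections acts on a complex vector space $\fh$. The quotient map $\pi:\fh\to\fh/W$ has an affine space as its target, and each $t\in M$ determines a parametrised line $\Lambda_t:\bbC\to\fh/W$. We write $\mathbf e_j$ for the standard basis vectors of $\fh/W$.

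In case (I), $\pi=(f_1,\dots,f_n)$ is a system of basic invariants. Here $f_n$ has degree $h$, the Coxeter number, and the other $f_j$ have smaller degree. We set
\[
M=\bbC^n,\qquad \Lambda_t(\lambda)=t-\lambda\,\mathbf e_n .
\]

In case (II), $\fh$ is the Cartan subalgebra of a reduced irreducible root system $\RR$ of rank $l=n-1$, and $W$ is generated by the Weyl group and the coroot translations. The map $\pi=(\chi_1,\dots,\chi_l)$ evaluates the fundamental characters at $\exp(2\pi\ri x)$. Let $k$ be the Dubrovin--Zhang marked node. This is any node in type $A$, and otherwise it is the trivalent node or the long end of the multiple edge. We set
\[
M=\bbC^\star\times\bbC^l\ni t=(w_0,w),\qquad \Lambda_t(\lambda)=w-\frac{\lambda}{w_0}\,\mathbf e_k .
\]
The mirror curve of \cite[\S3.2]{BvG} is obtained by restricting a characteristic polynomial to this line. Let $\omega_j$ be the fundamental weights. The numbers $d_j\coloneqq(\omega_j,\omega_k)$, tabulated in \cite{DZ}, satisfy
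\begin{equation}\label{eq:dj}
0<d_j<d_k\qquad(j\neq k).
\end{equation}

Let $\delta$ be the reduced equation of the branch divisor of $\pi$. In case (II), $\delta\circ\pi=\prod_{\alpha\in\RR}(1-\re^{2\pi\ri\alpha(x)})$. By \cite{Dub,DZ}, the polynomial $\delta(\Lambda_t(\lambda))$ has degree exactly $n$ in $\lambda$ for every $t\in M$. Indeed, up to a unit it is the determinant of the flat pencil of metrics. Its roots are the canonical coordinates, and $\LL(t)$ is its divisor of zeroes.

We write $\widetilde M\cong\bbC^n$ for the universal cover of $M$. Thus $\widetilde M=M$ in case (I), while in case (II) we put $w_0=\re^\tau$.

\subsection{Factorisation systems}

\begin{defn}
Let $c$ be an element of a group $\Gamma$. A \emph{factorisation system} with top $c$ is a set of finite sequences in $\Gamma$, called \emph{admissible}, which contains $(c)$ and has the following properties.
\begin{enumerate}[(F1)]
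\item If $(x_1,\dots,x_p)$ is admissible, then so is $(x_1,\dots,x_p,(x_1\cdots x_p)^{-1}c)$. Inserting or deleting entries equal to $1$ does not affect admissibility.
\item Given a block of consecutive entries, a sequence is admissible if and only if the block is admissible and so is the sequence obtained by replacing the block with its product.
\item The Hurwitz move $(\dots,x,y,\dots)\mapsto(\dots,y,y^{-1}xy,\dots)$ and its inverse preserve admissibility.
\item On the set $P$ of admissible one-term sequences there is a function $\ell:P\to\bbZ_{\geq0}$, vanishing only at $1$, such that $\ell(xy)=\ell(x)+\ell(y)$ whenever $(x,y)$ is admissible.
\end{enumerate}
\end{defn}

We denote the system by $P$ as well. By (F2) and (F3), subsequences of admissible sequences are admissible, and conjugation by $c$ is an automorphism of the system. Write $x\perp y$ if $(x,y)$ is admissible; this relation is not symmetric. Write $x\leq y$ if $x\perp x^{-1}y$, or equivalently $yx^{-1}\perp x$. This is a partial order on $P$. We call $P$ \emph{square-free} if $x\perp x$ implies $x=1$. For $x\in P$, the admissible sequences that extend to one with product $x$ form a system $P_x$ with top $x$. Products of systems are defined entrywise.

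\subsection{Noncrossing partitions}

Let $c$ be a Coxeter element of a finite or affine Coxeter group $W$ with $n$ simple reflections, and let $\ell$ be the reflection length. Call $(x_1,\dots,x_p)$ admissible if
\[
\ell(x_1)+\dots+\ell(x_p)+\ell\big((x_1\cdots x_p)^{-1}c\big)=\ell(c).
\]
This defines the system $\NC(W,c)$ of noncrossing partitions. It is square-free, because $(r,r)$ is not admissible for a reflection $r$.

\begin{thm}\label{thm:NC}
Let $P=\NC(W,c)$.
\begin{enumerate}[\rm(a)]
\item One has $\ell(c)=n$, and Hurwitz moves act transitively on the factorisations of $c$ into $n$ reflections \cite{Dye,IS}.
\item Every $x\in P$ is a Coxeter element of the reflection subgroup generated by the elements below it \cite{Bes1}, \cite[Thm~A]{PS}. Hence $P_x$ is a product of systems $\NC(W',c')$ with $W'$ irreducible, finite or affine.
\item If $W$ is finite, then $P$ is a lattice \cite{Bes1,BW}.
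\end{enumerate}
\end{thm}

In finite type $B$, a shortest factorisation of $c$ contains exactly one sign change. Counting sign changes therefore defines an additive function $\epsilon:\NC\to\{0,1\}$.

A Coxeter element of an irreducible affine group translates a unique line, its \emph{axis}, by a vector $v\neq0$. The following statement collects the results of McCammond and Sulway on their crystallographic and factorable intervals \cite[\S\S4--8]{MS}; see also \cite[\S2, \S6]{PS}. We rescale their weights to be integers.

\begin{thm}\label{thm:MS}
Let $W$ be irreducible affine, and suppose that $P=\NC(W,c)$ is not a lattice. There are factorisation systems $L$ and $F$ with top $c$, in a crystallographic group containing $W$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $L$ is a lattice. A sequence is admissible in $L$ if and only if it is admissible in $P$ or in $F$.
\item A sequence admissible in $L$ is admissible in $F$ if and only if the linear parts of its entries fix $v$.
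\item $F$ is isomorphic to a product $F_1\times\dots\times F_q$ of noncrossing partition systems of finite type $B$, with functions $\epsilon_1,\dots,\epsilon_q$. A sequence admissible in $F$ is admissible in $P$ if and only if $\epsilon_1=\dots=\epsilon_q$ on each entry. An element of $F$ has finite order as an isometry if and only if all the $\epsilon_i$ vanish on it.
\end{enumerate}
\end{thm}

By (a) and (c), the system $L$ is square-free.

\section{Canonical coordinates as labelled configurations}\label{sec:config}

\subsection{Labelled configurations}\label{sec:lab}

Fix a factorisation system $P$ in $\Gamma$. Fundamental groups of planar domains are based at $+\ri\infty$. Let $K\subset\bbC$ be a finite disjoint union of points and closed topological discs. A \emph{distinguished system} for $K$ consists of anticlockwise loops around the components, joined to the base point by disjoint arcs and numbered from left to right. A \emph{labelling} of $K$ is a homomorphism $\rho:\pi_1(\bbC\setminus K)\to\Gamma$ whose values on a distinguished system, the \emph{labels}, form an admissible sequence with product $c$. By (F3) this does not depend on the system chosen.

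Let $\cC(P)$ be the set of labelled finite subsets of $\bbC$, where points with label $1$ are ignored. If $\rho$ is a labelling of a union of discs $D$, let $N(D,\rho)$ be the set of configurations that lie in the interior of $D$ and induce $\rho$. These sets form a basis of a Hausdorff topology, and compactly supported homeomorphisms of $\bbC$ act continuously. Scaling towards the origin contracts $\cC(P)$ to the one-point configuration. If the discs of $D$ have labels $x_j$, then (F2) gives a homeomorphism
\begin{equation}\label{eq:prod}
N(D,\rho)\cong\prod_j\cC(P_{x_j}).
\end{equation}
In particular $N(D,\rho)$ is contractible. We also have $\cC(P\times P')=\cC(P)\times\cC(P')$.

For a finite set $S$, let $\cC(P;S)$ be the set of configurations whose labels at the points of $S$ have finite order. We give it the topology with basis $N(D\cup S,\rho)$. Here $D$ is disjoint from $S$, $\rho$ is a labelling of $D\cup S$, and all points outside $S$ must lie in the interior of $D$. Thus the lengths of the labels on $S$ are locally constant, and once they are fixed the topology is that induced from $\cC(P)$. The decomposition \eqref{eq:prod} holds for these basic sets too.

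A superscript ``$\fin$'' denotes the subspace on which all labels have finite order.

\subsection{The monodromy at infinity}

The map $\pi$ is a Galois covering over $\{\delta\neq0\}$. The set of pairs $(t,\lambda)\in\widetilde M\times\bbC$ such that $\lambda$ lies higher than every point of $\LL(t)$ is contractible. On this set we choose a holomorphic lift $\sx_t(\lambda)\in\fh$ of $\Lambda_t(\lambda)$. Analytic continuation in $\lambda$ defines a monodromy
\[
\rho_t:\pi_1(\bbC\setminus\LL(t))\to W .
\]
Its value $c$ on a large circle is independent of $t$. In case (II), replacing $\tau$ by $\tau+2\pi\ri$ rotates the line once, and so replaces $\sx_t$ by $c^{-1}\sx_t$.

\begin{lem}\label{lem:infty}
The element $c$ is a Coxeter element. Every Coxeter element of every irreducible finite or affine Coxeter group arises in this way, up to an automorphism preserving the reflections. Moreover, $\sx_t-\sx_\infty$ is bounded as $\lambda\to\infty$, where:
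\begin{enumerate}[\rm(I)]
\item $\sx_\infty=\lambda^{1/h}v$, with $v$ a regular vector such that $cv=\re^{2\pi\ri/h}v$ and $f_n(v)=-1$;
\item $\sx_\infty=p+\frac{\log\lambda}{2\pi\ri}\,v$, with $p$ on the axis of $c$ and $v=cp-p$. The vector $v$ is Weyl conjugate to $\omega_k/d_k$.
\end{enumerate}
\end{lem}

\begin{proof}
When the Coxeter graph is a tree, all Coxeter elements are conjugate. So the second assertion needs attention only in affine type $A$.

In case (I), a Coxeter element has a regular eigenvector $v$ with eigenvalue $\re^{2\pi\ri/h}$. The $f_j$ with $j<n$ vanish at $v$, and we scale $v$ so that $f_n(v)=-1$. Then $\lambda^{1/h}v$ lifts $\Lambda_0$, and after conjugating we may assume that it is the chosen lift. Since $\pi$ is homogeneous and locally invertible at $v$, we have $\sx_t=\lambda^{1/h}\big(v+O(\lambda^{-1/h})\big)$ for all $t$.

In case (II), suppose first that $\RR=A_l$. The exponentials $\re^{2\pi\ri x_a}$ of the coordinates of $\sx_t$ are the solutions $\mu$ of
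\begin{equation}\label{eq:laurent}
\lambda=(-1)^kw_0\,\mu^{k-n}\big(\mu^n-w_1\mu^{n-1}+\dots+(-1)^n\big).
\end{equation}
As $\lambda\to\infty$, $k$ of them grow like $\lambda^{1/k}$ and the others decay like $\lambda^{-1/(n-k)}$. After a permutation and an integer shift of the coordinates, $c$ is the map
\[
(x_1,\dots,x_n)\mapsto(x_2,\dots,x_k,x_1+1,\;x_n-1,x_{k+1},\dots,x_{n-1}).
\]
For $k=1,\dots,l$ these maps represent all the Coxeter elements \cite{McC,PS}, and their translation vectors are $\omega_k/d_k$.

For the other types we use the axis of a bipartite Coxeter element, as in \cite{McC}. Let $a_0,\dots,a_l$ be the affine simple roots, with linear parts $\alpha_i$ and $\sum n_ia_i=1$. Split the indices into two sets $I_\pm$ of mutually orthogonal roots, and let $c_\pm$ be the corresponding products of reflections. Put
\[
v_0=\sum_{i\in I_+}n_i\alpha_i=-\sum_{i\in I_-}n_i\alpha_i .
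\]
Define $p_\pm$ by $a_i(p_\pm)=0$ for $i\in I_\pm$ and $a_i(p_\pm)=n_i|\alpha_i|^2/|v_0|^2$ for $i\in I_\mp$. Then $p_--p_+=v_0/|v_0|^2$, and the open segment between the two points lies in the open alcove. The involution $c_\pm$ fixes $p_\pm$ and reverses $v_0$. Hence $\pi\big(p_++\zeta(p_--p_+)\big)$ is invariant under $\zeta\mapsto-\zeta$ and $\zeta\mapsto2-\zeta$, and it is a polynomial map $A(\lambda)$ of $\lambda=\cos\pi\zeta$. Its monodromy at infinity is the product of $c_+$ and $c_-$, with translation vector $v=2(p_--p_+)$.

Let $v^+$ be the dominant conjugate of $v$, and let $\varrho$ be the Weyl vector. The polynomial $\delta\circ A$ vanishes only at $\lambda=\pm1$, to order $|I_\pm|$, so it has degree $n$. Growth at infinity then gives
\[
(2\varrho,v^+)=n,\qquad \deg(\chi_j\circ A)\leq(\omega_j,v^+)\quad\text{for all } j .
\]
The spans of the $\alpha_i$ over $I_+$ and over $I_-$ meet in $\bbR v_0$, so the linear part of $c_+c_-$ fixes only the line $\bbR v$. The Weyl stabiliser of $v$ therefore has rank $l-1$, and $v^+$ is a multiple of some $\omega_j$. For this $j$, the weight $\omega_j$ is the unique weight of $\chi_j$ with maximal pairing against $v^+$. So $(\omega_j,v^+)=\deg(\chi_j\circ A)$ is a positive integer, and
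\[
n=b_j\deg(\chi_j\circ A),\qquad b_j\coloneqq(2\varrho,\omega_j)/(\omega_j,\omega_j).
\]
The number $b_j$ is the Fano index of the $j^{\rm th}$ generalised Grassmannian. With the nodes numbered as in \cite{BvG}, its values are as follows.
\begin{center}
\begin{tabular}{|c|l|c||c|l|c|}
\hline
$\RR$ & $b_1,\dots,b_l$ & $k$ & $\RR$ & $b_1,\dots,b_l$ & $k$\\ \hline
$B_l$ & $2l-1,\dots,l+1,\;2l$ & $l-1$ & $E_7$ & $17,11,8,10,13,18,14$ & $3$\\
$C_l$ & $2l,\dots,l+1$ & $l$ & $E_8$ & $23,13,9,11,14,19,29,17$ & $3$\\
$D_l$ & $2l-2,\dots,l+1,\;2l-2,\;2l-2$ & $l-2$ & $F_4$ & $8,5,7,11$ & $2$\\
$E_6$ & $12,9,7,9,12,11$ & $3$ & $G_2$ & $5,3$ & $2$\\ \hline
\end{tabular}
\end{center}
In each case $b_j\geq n$, with equality only for $j=k$. Hence $j=k$ and $v^+=\omega_k/d_k$. By \eqref{eq:dj}, $\chi_j\circ A$ is constant for $j\neq k$, so $A$ is one of the lines $\Lambda_t$. This identifies $c$ and $v$.

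Finally, in all types, $\sx_t-\sx_\infty$ transforms by the linear part of $c$. It is therefore single-valued in a root of $\lambda$ near infinity. Its imaginary part is $O(\log|\lambda|)$, because the exponentials of the weights are integral over $\bbC[\chi_1,\dots,\chi_l]$. The singularity at infinity is thus removable.
\end{proof}

\subsection{The trivialisation theorem}

Let $P=\NC(W,c)$. The monodromy of $\sx_t$ around a point of multiplicity $\mu$ in $\LL(t)$ fixes a point of $\fh$, so it has finite order. It is a product of $\mu$ reflections, as one sees by perturbing a small disc until it is transverse to $\{\delta=0\}$. The multiplicities add up to $n=\ell(c)$. Hence $\rho_t$ is a labelling, and the length of each label is the multiplicity of its point. We obtain a continuous map $\lab:\widetilde M\to\cC^{\fin}(P)$.

\begin{thm}\label{thm:triv}
The map $\lab$ is a homeomorphism.
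\end{thm}

\begin{proof}
\emph{Step 1: a Riemann--Hilbert problem.} Let $(Z,\rho)\in\cC^{\fin}(P)$. We claim that there is exactly one multivalued holomorphic map $\sx:\bbC\setminus Z\to\fh$ with monodromy $\rho$ such that $\sx$ is bounded near $Z$ and $\sx-\sx_\infty$ is bounded near $\infty$.

The linear part of $\rho$ defines a flat unitary bundle. Its locally bounded holomorphic sections form a vector bundle $\cE$ on $\bbP^1$. The degree of $\cE$ is minus the sum of the local exponents, taken in $[0,1)$. For a real orthogonal local monodromy $g$, these add up to $\frac12\operatorname{rk}(g-1)$. For the linear part of a label of finite order, this rank is the length of the label. At infinity it is $n$ in case (I) and $n-2$ in case (II). So $\deg\cE=-\dim\fh$, and $h^0(\cE)=h^1(\cE)$ by Riemann--Roch.

The squared norm of a global section of $\cE$ is bounded and subharmonic, so the section is flat. Its value is fixed by the linear part of each label, and hence by that of each reflection in a shortest factorisation of the label. These reflections generate $W$ by Theorem~\ref{thm:NC}(a), so the section vanishes. Thus $h^0(\cE)=h^1(\cE)=0$. Local solutions of our problem exist: we take a fixed point of the label near a point of $Z$, and $\sx_\infty$ near $\infty$. They form an $\cE$-torsor, and the claim follows.

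\emph{Step 2: injectivity.} If $\lab(t)=\lab(t')$, then $\sx_t=\sx_{t'}$ by Step 1 and Lemma~\ref{lem:infty}, and so $\Lambda_t=\Lambda_{t'}$. In case (I) this gives $t=t'$. In case (II) it gives $\tau'=\tau+2\pi\ri j$ and $\sx_{t'}=c^{-j}\sx_t$. Since $\sx_t$ takes regular values and $c$ has infinite order, $j=0$.

\emph{Step 3: openness.} The map $\cC(P)\to\mathrm{Sym}^n\bbC$ that records positions and lengths has discrete fibres. By Step 2 the same is true of $\LL:\widetilde M\to\mathrm{Sym}^n\bbC$, which is therefore open and locally finite. Fix $t$, and let $D$ be a union of small discs around the points of $\LL(t)$. Let $B$ be the set of divisors in the interior of $D$ that have the same degree as $\LL(t)$ in each disc. The component $O$ of $\LL^{-1}(B)$ containing $t$ is an arbitrarily small neighbourhood of $t$. It is proper over $B$, and $\lab(O)\subset N(D,\rho_t)$.

By properness, $\lab(O)$ is closed in $N(D,\rho_t)$. The part $N^\circ$ of $N(D,\rho_t)$ lying over reduced divisors is dense, and it is a covering space of the set of reduced divisors in $B$. It is connected by Theorem~\ref{thm:NC}(a),(b). Since $\LL$ is open, $\lab(O)\cap N^\circ$ is open and non-empty. Hence $\lab(O)=N(D,\rho_t)$.

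\emph{Step 4: surjectivity.} Given $(Z,\rho)$, let $\sx$ be as in Step 1. Then $\pi\circ\sx$ is entire. In case (I), $f_j\circ\sx=o(\lambda)$ for $j<n$ and $f_n\circ\sx=-\lambda+o(\lambda)$. In case (II), $\chi_j\circ\sx=O(|\lambda|^{d_j/d_k})$, and $|\chi_k\circ\sx|$ grows exactly like $|\lambda|$. In both cases $\pi\circ\sx=\Lambda_t$ for some $t$, so $\sx=g\sx_t$ for some $g\in W$.

In case (I) the asymptotics give $gv=v$, so $g=1$ and we are done. In case (II), $g$ commutes with $c$. So $\cC^{\fin}(P)$ is covered by the open sets $g\cdot\lab(\widetilde M)$, where $g$ runs over the centraliser of $c$ and acts by conjugating the labels. Suppose that $g\cdot\lab(t)=\lab(t')$. The linear part of $g$ fixes $v$, so Step 1 gives $g\sx_t=\sx_{t'}$. As in Step 2, $g$ is then a power of $c$, and so it preserves $\lab(\widetilde M)$. The open sets are therefore pairwise equal or disjoint. But $\cC^{\fin}(P)$ is connected, since by Theorem~\ref{thm:NC}(a) the configurations of $n$ distinct points form a connected dense subset. Hence $\lab$ is onto.
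\end{proof}

In case (II) the space $\cC(P)$ also contains collisions that do not occur in $M$. They do not change the homotopy type.

\begin{cor}\label{cor:fin}
The preimages in $\widetilde M$ of the strata $M(S,\nu)$, for varying $\nu$, have disjoint union $\cC^{\fin}(P;S)$. The inclusion $\cC^{\fin}(P;S)\subset\cC(P;S)$ is a weak homotopy equivalence.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:triv}. By \eqref{eq:prod}, a basic open set of $\cC(P;S)$ is contractible and meets $\cC^{\fin}(P;S)$ in $\prod_j\cC^{\fin}(P_{x_j})$. By Theorem~\ref{thm:NC}(b), Lemma~\ref{lem:infty} and Theorem~\ref{thm:triv}, the latter is a product of affine spaces. A map that is a weak equivalence over each member of a basis is a weak equivalence \cite[Thm~6]{McCord}.
\end{proof}

\subsection{A simplicial model}

Let $P$ be any factorisation system, and let $m=|S|$. We define an $m$-fold simplicial set $X(P)$. Its $(p_1,\dots,p_m)$-simplices are the admissible sequences
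\begin{equation}\label{eq:simplex}
(o_1,y_{1,1},\dots,y_{1,p_1},\;\dots,\;o_m,y_{m,1},\dots,y_{m,p_m})
\end{equation}
in which each $o_s$ has finite order. In the $s^{\rm th}$ direction, the zeroth face replaces $(o_s,y_{s,1})$ by $y_{s,1}^{-1}o_sy_{s,1}$. The inner faces multiply adjacent $y$'s, the last face deletes $y_{s,p_s}$, and the degeneracies insert $1$'s.

\begin{prop}\label{prop:model}
The spaces $\cC(P;S)$ and $|X(P)|$ are weakly equivalent, compatibly with inclusions of systems and with conjugation by $c$.
\end{prop}

\begin{proof}
After a homeomorphism of the plane we may assume that $S=\{1,\dots,m\}$. For $\xi\in(0,1)$, let $R_{s,\xi}$ be the ray that runs straight from $s$ to $s+\xi+\ri$ and then vertically upwards. These rays are disjoint away from $S$. Let $\Xi=(\Xi_1,\dots,\Xi_m)$ be a tuple of finite subsets of $(0,1)$ with $|\Xi_s|=p_s+1\geq1$. The corresponding rays cut the plane into $p_s$ sectors at each $s$ and one further region, all simply connected.

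Consider a configuration that meets these rays only in $S$. It determines a sequence $\kappa$ of the form \eqref{eq:simplex}. Here $o_s$ is the label of $s$, read along its leftmost ray, and $y_{s,j}$ is the total label of the $j^{\rm th}$ sector at $s$. Let $O_{\Xi,\kappa}$ be the open set of configurations with given $\kappa$. Deleting a ray corresponds to taking a face of $\kappa$.

The label of the remaining region is determined by $\kappa$. So $O_{\Xi,\kappa}$ is an increasing union of basic sets with one disc in each region, and it is weakly contractible. For a fixed configuration, the pairs $(\Xi,\kappa)$ whose open sets contain it form a non-empty directed poset. By the higher van Kampen theorem \cite[Thm~A.3.1]{Lur}, $\cC(P;S)$ is weakly equivalent to the nerve of the poset of all pairs $(\Xi,\kappa)$.

This poset is the face poset of a regular cell complex $X(P)^\natural$, with one product of simplices for each pair $(\Xi,\kappa)$. The same construction defines $K^\natural$ for any $m$-fold simplicial set $K$, and forgetting $\Xi$ gives a map $K^\natural\to|K|$. This is the unravelling of Segal and tom Dieck \cite{Seg,tD}, and it is a homotopy equivalence. Indeed, both sides preserve colimits and inclusions, so by induction over skeleta it suffices to treat a representable $K$. Then $K^\natural$ is a product of order complexes of posets $\{0,\dots,p\}\times(0,1)$, in which $(a,\xi)<(a',\xi')$ if $a\leq a'$ and $\xi<\xi'$. These posets are directed, hence contractible.
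\end{proof}

From now on we replace $X(P)$ by its diagonal simplicial set, which has the same realisation.

\section{Asphericity}\label{sec:asph}

\subsection{The coloured monoid}

In Sections~4.1 and~4.2, $L$ is any square-free factorisation system that is a lattice.

\begin{lem}\label{lem:pair}
The relation $\perp$ is preserved by joins in each variable. If $x\perp y$, then $xy=x\vee y$. A sequence $(x_1,\dots,x_p)$ in $L$ is admissible if and only if $x_i\perp x_j$ for all $i<j$.
\end{lem}

\begin{proof}
The first claim holds because $x\perp y$ is equivalent both to $y\leq x^{-1}c$ and to $x\leq cy^{-1}$. For the second, write $xy=(x\vee y)z$ with $(x\vee y)\perp z$. Then $y\perp z$, and $z\leq x^{-1}(xy)=y$. So $z\perp z$, and $z=1$. The third claim follows from the first two by induction on $p$.
\end{proof}

Let $U\subset L^m$ be the set of admissible sequences of length $m$. For $L=\NC(W,c)$ these are the $m$-divisible noncrossing partitions of \cite{Arm}. We order $L^m$ entrywise, so that $U$ is a lower set. For $\bx,\by\in U$, we declare $\bx\cdot\by$ to be \emph{defined} if $(x_1,y_1,\dots,x_m,y_m)$ is admissible, and it then equals $(x_sy_s)_s$. This partial product is associative. Lemma~\ref{lem:pair} gives at once:
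\begin{enumerate}[(U1)]
\item if the pairwise joins of $\bx,\by,\bz\in U$ lie in $U$, then $\bx\vee\by\vee\bz\in U$;
\item if $\bz\cdot\bx$ and $\bz\cdot\by$ are defined and $\bx\vee\by\in U$, then $\bz\cdot(\bx\vee\by)$ is defined and equals $(\bz\cdot\bx)\vee(\bz\cdot\by)$.
\end{enumerate}

Let $G^+=G^+(L)$ be the monoid, and $G=G(L)$ the group, generated by $U$ subject to the partial product, with $(1,\dots,1)$ as the identity. The total length extends additively to $G^+$. There is a homomorphism $G\to\Gamma^m$, so $U$ embeds in $G^+$ and in $G$. Reversing all sequences exchanges left and right, so every statement below has a mirror image. If $\bx\vee\by\in U$, we define $\bx\backslash\by\in U$ by $\bx\cdot(\bx\backslash\by)=\bx\vee\by$.

The next proof follows Garside's argument for braid monoids \cite{Gar}.

\begin{lem}\label{lem:garside}
Let $\bx a=\by b$ in $G^+$, with $\bx,\by\in U$. Then $\bx\vee\by\in U$, and there is $d\in G^+$ with $a=(\bx\backslash\by)d$ and $b=(\by\backslash\bx)d$.
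\end{lem}

\begin{proof}
We use induction on the length of $\bx a$, and may assume that $\bx,\by\neq1$. Two words in $U\setminus\{1\}$ representing the same element are connected by moves that merge or split letters. The conclusion is clear for two words that differ by one move. It is therefore enough to prove that it is transitive.

Suppose that it holds for $\bx a=\bz e$ and for $\bz e=\by b$, with $\bz\neq1$. Then
\[
a=(\bx\backslash\bz)d_1,\qquad e=(\bz\backslash\bx)d_1=(\bz\backslash\by)d_2,\qquad b=(\by\backslash\bz)d_2 .
\]
The induction hypothesis applies to $e$, and gives $(\bz\backslash\bx)\vee(\bz\backslash\by)\in U$. By (U2), $\mathbf j\coloneqq\bx\vee\by\vee\bz$ lies in $U$. The hypothesis also gives $d_3$ with $d_1=((\bx\vee\bz)\backslash\mathbf j)d_3$ and $d_2=((\by\vee\bz)\backslash\mathbf j)d_3$. Hence $a=(\bx\backslash\mathbf j)d_3$ and $b=(\by\backslash\mathbf j)d_3$, and we take $d=((\bx\vee\by)\backslash\mathbf j)d_3$.
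\end{proof}

It follows that all divisors in $G^+$ of an element of $U$ lie in $U$. It also follows that each $a\in G^+$ has a greatest left divisor $H(a)$ in $U$.

\begin{prop}\label{prop:ore}
The monoid $G^+$ is cancellative, and any two elements have left and right greatest common divisors. Two elements with a common right multiple have a least one. Three elements which pairwise have common right multiples have a common right multiple. The same holds for left multiples.
\end{prop}

\begin{proof}
Cancellation is the case $\bx=\by$ of Lemma~\ref{lem:garside}. Suppose that $a$ and $b$ are products of $p$ and $p'$ elements of $U$ and have a common right multiple. Applying the lemma to each square of a $p\times p'$ grid produces a least one, $a\vee b=a(a\backslash b)$, where $a\backslash b$ is a product of $p'$ elements of $U$. The common left divisors of two elements are closed under $\vee$ and have bounded length, so there is a greatest one.

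For the statement on triples $a,b,e$, we use induction on the total number of factors from $U$. If all three lie in $U$, it follows from (U1) and Lemma~\ref{lem:garside}. Otherwise we may write $a=a_1a_2$, where each $a_i$ has fewer factors than $a$. By induction $a_1,b,e$ have a common right multiple. So $a_2$, $a_1\backslash b$ and $a_1\backslash e$ pairwise have common right multiples, and by induction they have a common one, $f$. Then $a_1f$ is a right multiple of $a$, $b$ and $e$.
\end{proof}

A \emph{zigzag} is a sequence $(a_1,\dots,a_p)$ in $G^+$, and it represents $a_1a_2^{-1}a_3\cdots\in G$. It is \emph{irreducible} if the following conditions hold:
\begin{itemize}
\item $a_1$ and $a_2$ have no common right divisor other than $1$;
\item for even $i$, no left divisor $d\neq1$ of $a_{i+1}$ has a common right multiple with $a_i$;
\item for odd $i\geq3$, no right divisor $d\neq1$ of $a_{i+1}$ has a common left multiple with $a_i$.
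\end{itemize}
In Dehornoy's terminology, Proposition~\ref{prop:ore} and the length function show that $G^+$ is a noetherian gcd-monoid satisfying the $3$-Ore condition. His theorem on such monoids reads as follows.

\begin{thm}[{\cite[Thm~A]{Deh}}]\label{thm:deh}
The monoid $G^+$ embeds in $G$. Every element of $G$ is represented by an irreducible zigzag, which is unique up to trailing entries equal to $1$.
\end{thm}

We also need Dehornoy's reduction moves. Suppose that the condition fails at an even $i$, with $a_{i+1}=da'$. The \emph{reduction at $i$} is the replacement
\begin{equation}\label{eq:red}
(a_{i-1},a_i,a_{i+1})\mapsto\big(a_{i-1}(a_i\backslash d),\;d\backslash a_i,\;a'\big).
\end{equation}
At odd $i\geq3$ we use the mirror image, and at $i=1$ we cancel a common right divisor. A reduction preserves the element represented and the number of entries. It shortens $a_{i+1}$ and leaves the later entries unchanged, so every sequence of reductions terminates.

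\subsection{The lattice case}

\begin{prop}\label{prop:lattice}
Every component of $X(L)$ is aspherical. The labels of the edges define an embedding of its fundamental group in $G(L)$.
\end{prop}

\begin{proof}
The vertices of $X(L)$ are the $\bo\in U$ whose entries have finite order. A $p$-simplex is a tuple $(\bo;\bx^1,\dots,\bx^p)$ such that $\bo\cdot\bx^1\cdots\bx^p$ is defined. For $g\in G$, write $\bo^g$ for the conjugate of $\bo$ by the image of $g$ in $\Gamma^m$. The edge $(\bo;\bx)$ then runs from $\bo$ to $\bo^{\bx}$, and $\bo\cdot\bx=\bx\cdot\bo^{\bx}=\bx\vee\bo^{\bx}$.

\emph{Step 1: allowed zigzags.} Call a word in $U$ \emph{allowed at $\bo$} if it labels a directed edge path starting at $\bo$. Suppose that $\bx\cdot\by$ is defined. By the mirror image of (U2), $\bo\cdot(\bx\cdot\by)$ is defined if and only if $\bo\cdot\bx$ and $\bo^{\bx}\cdot\by$ are. So being allowed depends only on the element of $G^+$. The elements allowed at $\bo$ are closed under left divisors. By (U2), applied to each square of a grid, they are also closed under $\vee$ whenever it exists. The mirror statements hold for paths ending at a given vertex.

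Fix $\bo$. Call a zigzag allowed if it can be traced from $\bo$, following the odd entries forwards and the even entries backwards. By the closure properties just noted, reductions of allowed zigzags are allowed. Let $G_\bo\subset G$ be the set of elements represented by allowed zigzags. We order it by putting $g\leq g'$ if $g^{-1}g'$ lies in $G^+$ and is allowed at $\bo^g$.

\emph{Step 2: the poset $G_\bo$ is contractible.} Let $B_j$ consist of the elements represented by allowed zigzags with $j$ entries. Then $\{1\}=B_0\subset B_1\subset\cdots$ exhausts $G_\bo$. Suppose that $j$ is even and $g\in B_{j+1}$. By reduction and Theorem~\ref{thm:deh}, there is a unique irreducible zigzag $(a_1,\dots,a_{j+1})$ representing $g$, and it is allowed. Put $g_0=ga_{j+1}^{-1}$, so that $g_0\in B_j$ and $g_0\leq g$.

Let $g'\in B_j$ with $g'\leq g$. Append $g'^{-1}g$ to an allowed zigzag with $j$ entries for $g'$, and reduce the result to $(a_1,\dots,a_{j+1})$. A reduction at $i<j$ does not change the product of the first $j$ entries. By \eqref{eq:red}, a reduction at $j$ multiplies this product by a left divisor of the last entry. Hence $g'\leq g_0$.

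So $g_0$ is the greatest element of $B_j$ below $g$. The map $g\mapsto g_0$ is an order-preserving retraction $B_{j+1}\to B_j$ with $g_0\leq g$, and therefore a homotopy equivalence. For odd $j$ the mirror argument gives a least element of $B_j$ above $g$. Thus $G_\bo$ is contractible.

\emph{Step 3: the universal cover.} Let $Y$ be the subcomplex of the nerve of $G_\bo$ formed by the chains $g_0\leq\dots\leq g_p$ with $g_0^{-1}g_p\in U$. Send such a chain to $(\bo^{g_0};g_0^{-1}g_1,\dots,g_{p-1}^{-1}g_p)$. Every simplex of $X(L)$ lifts uniquely once a lift of one of its vertices is given. So $Y$ is a covering of the component of $\bo$.

We rebuild the nerve of $G_\bo$ from $Y$ by adding the chains with given end points $g<g'$, for $a=g^{-1}g'\notin U$, in order of the length of $a$. Let $K$ be the order complex of the left divisors of $a$ other than $1$ and $a$. Each step attaches the join $\Delta^1*K$ along $\partial\Delta^1*K$. For a vertex $d$ of $K$, the greatest common left divisor $d\wedge H(a)$ is non-trivial, and $H(a)\neq a$. The inequalities $d\geq d\wedge H(a)\leq H(a)$ therefore contract $K$. So each step is a homotopy equivalence, and $Y$ is contractible by Step 2.

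Thus $Y$ is the universal cover of the component. A loop at $\bo$ lifts to a path from $1$ to its image in $G$, which proves the second claim.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $\varphi$ be an automorphism of the system $L$, and let $F$ be the system of admissible sequences with $\varphi$-fixed entries. Then $G(F)\to G(L)$ is injective.
\end{lem}

\begin{proof}
The system $F$ is square-free and is a sublattice of $L$, so the results above apply to it. If $a\in G^+(L)$ is fixed by $\varphi$, then so are $H(a)$ and $H(a)^{-1}a$. By induction on the length, the fixed elements are exactly the image of $G^+(F)$.

Next we show that $G^+(F)\to G^+(L)$ is injective, again by induction on the length. Let $\bx a$ and $\by b$ have the same image, with $\bx,\by\neq1$. The element $d$ given by Lemma~\ref{lem:garside} is fixed, by cancellation, so it comes from $G^+(F)$. By induction, the equalities $a=(\bx\backslash\by)d$ and $b=(\by\backslash\bx)d$ hold in $G^+(F)$. Hence so does $\bx a=\by b$.

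By Theorem~\ref{thm:deh} it remains to show that a zigzag irreducible for $F$ is irreducible for $L$. Let $i$ be even. Consider the left divisors of $a_{i+1}$ in $G^+(L)$ that have a common right multiple with $a_i$. By Proposition~\ref{prop:ore} they are closed under $\vee$, so there is a greatest one, $d$. It is fixed by $\varphi$, and so are $d^{-1}a_{i+1}$, $a_i\backslash d$ and $d\backslash a_i$. All of these lie in $G^+(F)$, and irreducibility for $F$ gives $d=1$. The case of odd $i\geq3$ is the mirror image. For $i=1$ we use the greatest common right divisor in the same way.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P=\NC(W,c)$. By Corollary~\ref{cor:fin} and Proposition~\ref{prop:model}, it suffices to show that the components of $X(P)$ are aspherical. If $P$ is a lattice, this is Proposition~\ref{prop:lattice}. Otherwise let $L$ and $F$ be as in Theorem~\ref{thm:MS}, and let $Q$ be the system of sequences admissible in both $P$ and $F$. Then
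\begin{equation}\label{eq:union}
X(L)=X(P)\cup X(F),\qquad X(Q)=X(P)\cap X(F).
\end{equation}

Let $N$ be the order of the linear part of $c$, so that $c^N$ is the translation by $Nv$. By Theorem~\ref{thm:MS}(b), $F$ is the subsystem of $L$ fixed under conjugation by $c^N$. By Proposition~\ref{prop:lattice} and Lemma~\ref{lem:fixed}, the components of $X(L)$ and $X(F)$ are aspherical, and $X(F)\to X(L)$ is injective on fundamental groups at every base point.

We claim that the components of $X(Q)$ are aspherical, and that $X(Q)\to X(F)$ is also injective on fundamental groups. By Proposition~\ref{prop:model} we may work with configurations. By Theorem~\ref{thm:MS}(c), $E\coloneqq\cC(F;S)$ is a product $E_1\times\dots\times E_q$, where $E_i$ consists of the $F_i$-labelled configurations with $\epsilon_i=0$ at the points of $S$. Each of these has exactly one point with $\epsilon_i=1$, and its position defines a map $E_i\to\bbC\setminus S$. This map is a fibre bundle, since the point can be moved by a continuous family of homeomorphisms supported in a disc in $\bbC\setminus S$. We obtain a bundle
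\[
E\to(\bbC\setminus S)^q .
\]
By Theorem~\ref{thm:MS}(c), its restriction $E'$ to the diagonal is $\cC(Q;S)$.

Let $\Phi$ be the fibre through a point of $E'$. Both bases are aspherical. So $\pi_j(E')\cong\pi_j(\Phi)\cong\pi_j(E)=0$ for $j\geq2$, and $\pi_1(\Phi)$ injects into $\pi_1(E)$. The diagonal is injective on fundamental groups. Hence an element of $\pi_1(E')$ that dies in $\pi_1(E)$ comes from $\pi_1(\Phi)$, and is trivial. This proves the claim.

It follows that $X(Q)\to X(L)$ is injective on fundamental groups, and therefore so is $X(Q)\to X(P)$. Thus \eqref{eq:union} presents each component of $X(L)$ as a graph of spaces with injective edge homomorphisms. By Bass--Serre theory the vertex groups inject as well. In the universal cover of a component of $X(L)$, which is contractible, the preimages of $X(P)$, $X(F)$ and $X(Q)$ are therefore disjoint unions of universal covers of their components. Those of $X(Q)$ are contractible. The Mayer--Vietoris sequence now shows that those of $X(P)$ have no homology in positive degrees. Being simply connected, they are contractible.
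\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Seiberg--Witten moduli spaces}

Let $\RR$ be simply-laced. The Seiberg--Witten curve of the pure gauge theory of type $\RR$ is a spectral cover of the $z$-cylinder, obtained by pulling back $\pi$ along
\[
z\mapsto\Lambda_t(z+z^{-1}).
\]
In four dimensions this is the periodic Toda curve, and $t$ ranges over the Coulomb branch, which is the manifold $M$ of case (I) \cite{MW}. The dynamical scale has been set to $1$ by homogeneity. In five dimensions it is the relativistic Toda curve, and $t$ ranges over the manifold $M$ of case (II), with $w_0$ encoding the coupling \cite{Nek,Bri,BO}. In both cases the Seiberg--Witten discriminant is the locus where a branch point on the $\lambda$-line meets a branch point of $z\mapsto z+z^{-1}$. Its equation is
\[
\delta(\Lambda_t(2))\,\delta(\Lambda_t(-2))=0 .
\]
Theorem~\ref{thm:main} with $S=\{\pm2\}$ gives the following.

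\begin{cor}\label{cor:SW}
In both cases the complement of the Seiberg--Witten discriminant in $M$ is a $K(\pi,1)$. So is each component of the locus where $2$ and $-2$ occur as canonical coordinates with given multiplicities.
\end{cor}

In five dimensions the statement concerns the total space in which the coupling varies. We make no claim about the slices where $w_0$ is fixed.

\subsection{Fundamental groups}

\begin{cor}\label{cor:pi1}
Let $m=|S|$. Let $G$ be the group with generators $r^{(i)}$, for reflections $r\leq c$ and $1\leq i\leq m$, and with the following relations for each pair of distinct reflections $r,r'$ such that $rr'\leq c$:
\[
r^{(i)}\,r'^{(i)}=r'^{(i)}\,(r'rr')^{(i)},\qquad r^{(i)}\,r'^{(j)}=r'^{(j)}\,r^{(i)}\quad(i<j).
\]
Then $\pi_1M(S)\cong G$ in case {\rm(I)}. In case {\rm(II)}, $\pi_1M(S)\cong G\rtimes\bbZ$, where a generator of $\bbZ$ conjugates all reflections by $c$. The group $\pi_1M(S)$ is torsion-free and has a finite classifying space of dimension at most $n$.
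\end{cor}

\begin{proof}
The preimage of $M(S)$ in $\widetilde M$ corresponds to the component of $X(P)$ with $\bo=(1,\dots,1)$, which has one vertex. Its fundamental group is generated by the admissible $m$-tuples, subject to the partial product.

Write $x^{(i)}$ for the tuple whose only non-trivial entry is $x$, in position $i$. Every tuple is a product of such elements. The relations are equivalent to
\[
x^{(i)}y^{(i)}=(xy)^{(i)},\qquad x^{(i)}y^{(j)}=y^{(j)}x^{(i)}\quad(i<j),
\]
for all $x\perp y$. By Theorem~\ref{thm:NC}(a),(b), any two shortest reflection factorisations of an element of $P$ are related by Hurwitz moves. This gives the stated presentation. In case (II) the deck group of $\widetilde M\to M$ acts on labels through conjugation by $c$, and it fixes the vertex. The last statement holds because $M(S)$ is an aspherical smooth affine variety of dimension $n$.
\end{proof}

\begin{example}[$n=2$]
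Number the reflections so that $r_jr_{j+1}=c$, and let $m=2$. Then
\[
G=\big\langle a_j,b_j\;\big|\;a_ja_{j+1}=a_{j+1}a_{j+2},\quad b_jb_{j+1}=b_{j+1}b_{j+2},\quad a_jb_{j+1}=b_{j+1}a_j\big\rangle .
\]
With $j\in\bbZ/3$ this is the group of the four-dimensional $\mathrm{SU}(3)$ theory, whose discriminant is a pair of cuspidal cubics. With $j\in\bbZ$, and extended by $j\mapsto j+2$, it is the group of the five-dimensional $\mathrm{SU}(2)$ theory. In the latter case the canonical coordinates are $w_0(w_1\pm2)$. So $M(S)$ is the complement of five lines in the $(w_0,w_0w_1)$-plane. It is isomorphic to $\mathcal M_{0,5}$, whose asphericity is classical.
\end{example}

\subsection{Toric discriminants}

For $0<k<n$, let $\Pi_{n,k}$ be the lattice polygon with vertices $(k,0)$, $(0,1)$, $(k-n,0)$ and $(0,-1)$. It is the toric diagram of a Calabi--Yau threefold fibred in $A_{n-1}$ surfaces over $\bbP^1$, and its mirror curve has genus $n-1$.

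\begin{cor}\label{cor:toric}
The space of Laurent polynomials with Newton polygon $\Pi_{n,k}$ that define a smooth curve in $(\bbC^\star)^2$ is a $K(\pi,1)$. This space is the complement of the principal $A$-determinant of the lattice points of $\Pi_{n,k}$.
\end{cor}

\begin{proof}
The two descriptions agree because all edges of $\Pi_{n,k}$ are primitive. The polynomials have the form
\[
\alpha z+\beta z^{-1}+\sum_{j=k-n}^{k}\gamma_j\mu^j,\qquad \alpha\beta\gamma_k\gamma_{k-n}\neq0 .
\]
The torus $(\bbC^\star)^3$ acts by rescaling $z$, $\mu$ and the polynomial itself. Its action on $(\alpha,\beta,\gamma_k/\gamma_{k-n})$ is through an isogeny. The slice on which this triple equals $(1,1,(-1)^n)$ consists of the polynomials $z+z^{-1}-\lambda(\mu)$, with $\lambda(\mu)$ as in \eqref{eq:laurent}. Such a curve is smooth exactly when $\pm2$ are not critical values of $\lambda$. The space is therefore finitely covered by $(\bbC^\star)^3\times M(\{\pm2\})$, where $M$ has type $A_{n-1}$ and marked node $k$. Theorem~\ref{thm:main} completes the proof.
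\end{proof}

\end{document}
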